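# A short proof of the min-max characterization of Zoll metrics, without the spin hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzucchelli and Suhr characterized the Zoll metrics on a simply connected spin manifold by the equality of two min-max values. Their proof relies on the perfectness and orientability theorems of Radeschi and Wilking. We give a short proof that uses only textbook Morse theory and algebraic topology. The main new observation is that a cycle of loops invariant under rotation by $1/p$ sweeps out zero modulo $p$, and that this excludes short closed geodesics. The proof does not need the spin hypothesis, so it also covers $\mathbb{CP}^{2m}$.

## 1. Introduction

Throughout, $M$ is a closed simply connected manifold of dimension $n\ge2$. A metric on $M$ is *Zoll* if all its unit-speed geodesics are periodic with the same minimal period. It is *simple Zoll* if they also have no self-intersections. Coefficients are $\mathbb Z$ unless stated otherwise.

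Let $g$ be a metric with distance $d$, injectivity radius $\rho$ and unit tangent bundle $SM$. Let $\Lambda=W^{1,2}(\mathbb R/\mathbb Z,M)$, with energy $E(\gamma)=\int_0^1|\dot\gamma|^2dt$. We identify $M$ with the constant loops.

We recall the setting of [MS]. For $0<\delta<\rho$ and $k\ge2$, put

$$\Upsilon=\Big\{(q_0,\dots,q_{k-1})\in M^k:\ d(q_0,q_1)=\delta,\ \ \sum_{s=1}^{k-1}d(q_s,q_{s+1})^2<\rho^2\Big\},\qquad q_k:=q_0,$$

and let $\sigma=\big((k-1)\sum_{s=1}^{k-1}d(q_s,q_{s+1})^2\big)^{1/2}$. The inclusion $j:\Upsilon\to\Lambda$ sends a point to the geodesic polygon with these vertices. The first side is traversed in time $\delta/(\delta+\sigma)$ and the other sides in equal times. Thus $E=(\delta+\sigma)^2$ on $\Upsilon$.

Let $\omega\in H^{2n-1}(\Upsilon)$ be the pullback of a generator of $H^{2n-1}(SM)$ under $q\mapsto\delta^{-1}\exp_{q_0}^{-1}(q_1)$.

Suppose that $M$ admits a Zoll metric, and let $i=i(M)$ be the lowest degree in which $H^*(\Lambda,M)$ is nonzero. The group

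$$H^i(\Lambda,\{E<4\rho^2\})\cong H^i(\Lambda,M)$$

is infinite cyclic (see Lemma 2). Let $\alpha$ be a generator. For a nonzero class $\mu\in H^*(\Upsilon,\Upsilon\cap\{E<4\rho^2\})$, let $c_g(\mu)$ be the infimum of those $b\ge 4\rho^2$ for which $\mu$ is nonzero on the pair $(\Upsilon\cap\{E<b\},\Upsilon\cap\{E<4\rho^2\})$.

**Theorem.** *Let $M$ be a closed simply connected manifold of dimension $n\ge2$ that admits a Zoll metric. Let $g$ be any metric on $M$, and let $0<\delta<\rho$.*

1. *The class $\omega\smile j^*\alpha$ is nonzero for all sufficiently large $k$.*
2. *For every $k$ for which it is nonzero, and every $\ell>0$, we have*
$$c_g(j^*\alpha)=c_g(\omega\smile j^*\alpha)=\ell^2$$
*if and only if $g$ is Zoll with minimal period $\ell$.*

### Previous results

Mazzucchelli and Suhr [MS, Theorem 1.2] proved this for small $\delta$ and large $k$, assuming that $M$ is spin and admits a simple Zoll metric. I know of no other proof of their theorem. Besides a Lusternik–Schnirelmann argument, theirs uses:

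- two comparisons of Morse indices in $\Upsilon$ and $\Lambda$, one of them for non-smooth "zig-zag" critical points;
- the Goresky–Hingston perfectness theorem for simple Zoll metrics [GH], and a transfer of cycles from a Zoll metric to $g$;
- two theorems of Radeschi and Wilking on metrics all of whose geodesics are closed: equivariant perfectness of the energy [RW, Theorem D], which rests on Wilking's index parity theorem [W], and orientability of all negative bundles on spin manifolds [RW, Corollary C].

The theorems in the last item are used to pass from "all geodesics are closed" to "Zoll". On spheres one could instead quote the solution of Berger's conjecture, due to Gromoll and Grove for $n=2$ [GG], Radeschi and Wilking for $n\ge4$ [RW], and Dittmer, in a recent preprint, for $n=3$ [D]. Ginzburg, Gürel and Mazzucchelli [GGM, Theorem 1.6] proved an analogous characterization using $S^1$-equivariant min-max values. They also assume that $M$ is spin.

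### What is new

The proof below uses none of these results. It removes the hypotheses "spin" and "simple" from the theorem of [MS], and it allows every $\delta<\rho$. The main implication has three steps.

1. Equality of the min-max values makes the geodesic flow periodic. This is the Lusternik–Schnirelmann argument of [MS], which we reprove in Lemma 6.
2. Counting cells in the space of paths between two nearby points shows that $\ell$ is a period, and that $\{E<\ell^2\}\subset\Lambda$ has the homology of $M$ (Section 3). The method goes back to Bott and Samelson; see [Be, Chapter 7].
3. If there were a shorter closed geodesic, the negative disc at its iterate of length $\ell$ could be completed to a rotation-invariant cycle that is nontrivial modulo a prime. No such cycle exists (Section 4). This step replaces the theorems of Radeschi and Wilking.

## 2. Standard tools

Write $\phi_t$ for the geodesic flow on $SM$, and $\gamma_v$ for the geodesic with initial velocity $v$. On $\mathcal P=W^{1,2}([0,1],M)$ we use the function $L=\sqrt E$. It bounds length from above and equals length on geodesics. For $X\subset\mathcal P$, put

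$$X^b=X\cap\{L\le b\},\qquad X^{<b}=X\cap\{L<b\}.$$

Let $e:\mathcal P\to M\times M$ be the endpoint fibration. We use its fibres $\Omega_{xy}$, the preimage $\Lambda$ of the diagonal, and

$$W=e^{-1}(S),\qquad S=\{(x,y):d(x,y)=\delta\}.$$

We identify $SM$ with $S$ by $v\mapsto(\gamma_v(\delta),\gamma_v(0))$. Let $\pi:\Lambda\to M$ be the base point map.

**(M1) Polygon models** [Mi, §16]. If $b<\rho\sqrt N$, then $\mathcal P^b$ deformation retracts onto the compact set of broken geodesics in $\mathcal P^b$ with breaks at multiples of $1/N$. One straightens the $N$ pieces simultaneously. This fixes endpoints, does not increase $L$, and on $\Lambda$ commutes with rotation by $1/N$. The same deformation applies to $\mathcal P^{<b}$ for $b\le\rho\sqrt N$.

On these models $E$ is a smooth function of the vertices, with unchanged critical points, indices and nullities. We may therefore use finite-dimensional Morse theory on $\Omega_{xy}$, $\Lambda$ and $W$.

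**(M2) Cells** [Mi, §§15, 17, 22]. With fixed endpoints, the index of $\gamma_v|_{[0,t]}$ is the number of conjugate times in $(0,t)$, counted with multiplicity. Index plus nullity is the number in $(0,t]$.

Suppose that all critical points between two regular levels have index $\ge m$ and index plus nullity $\le m'$. Then, up to homotopy, the upper sublevel set arises from the lower by attaching finitely many cells with dimensions in $[m,m']$. Degenerate critical points are handled by a small perturbation to a Morse function.

**(M3) Bundles.** Let $O\subset M\times M$ be an open set in which no pair is joined by a geodesic of length $b$. Then, in the polygon model, $e:\mathcal P^b\to M\times M$ is a fibre bundle over $O$. Indeed, $b$ is a regular value of $L$ on each fibre. So over $O$ the map $e$ is a proper submersion whose restriction to the boundary is also a submersion, and Ehresmann's theorem applies.

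**(M4) Low levels.** Let $\ell_0$ be the least length of a nonconstant closed geodesic. Then $\Lambda^{<\ell_0}$ deformation retracts onto $M$.

A loop of length $<2\rho$ stays in the open $\rho$-ball about its base point. Hence $\ell_0\ge2\rho$, and the only geodesics in $W^{<2\rho-\delta}$ are the minimizing ones. These form a section of $e$ and a nondegenerate manifold of minima. Thus $e:W^{<2\rho-\delta}\to S$ is a homotopy equivalence.

We also use the Hurewicz and Leray–Hirsch theorems, and the following classical result.

**Smith's theorem** [Br, Chapter III]. *Let $G=\mathbb Z/p$, with $p$ prime, act smoothly on a compact manifold $P$, possibly with boundary. Let $Q\subset P$ be a closed invariant submanifold. If $H_*(P,Q;\mathbb F_p)=0$, then the fixed sets satisfy $H_*(P^G,Q^G;\mathbb F_p)=0$.*

## 3. Path spaces of a periodic geodesic flow

Suppose that $\phi_T=\mathrm{id}$ for some $T>0$, not necessarily minimal. Then $T\ge2\rho$. Since $\gamma_v(T+s)=\gamma_v(s)$,

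$$\text{a geodesic of length }T+s,\ |s|<\rho,\text{ has endpoints at distance }|s|.\tag{1}$$

Normal Jacobi fields come from variations through unit-speed geodesics, so they are $T$-periodic. Hence the only conjugate time in $(T-\rho,T+\rho)$ is $T$, with multiplicity $n-1$.

Fix $r\in(\delta,\rho)$. Let $\lambda$ be the number of conjugate times of $\gamma_v$ in $(0,T)$, counted with multiplicity. It is the index of the nondegenerate segment $\gamma_v|_{[0,T-r]}$. It is therefore locally constant in $v$, and so constant on the connected manifold $SM$.

Fix $(x,y)\in S$ and put

$$\Omega=\Omega_{xy},\qquad A=\Omega^{T-r},\qquad B=\Omega^T.$$

The set $A$ is nonempty because $T-r>\delta$.

**Lemma 1.**

(a) *We have $\lambda\ge1$.*

(b) *Up to homotopy, $B$ is a finite complex of dimension $\le\lambda$, obtained from $A$ by attaching one $\lambda$-cell. Moreover, $H_q(\Omega,B)=0$ for $q<\lambda+n-1$.*

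(c) *In the polygon models, $e:W^T\to S$ is a bundle with fibre $B$, and $\pi:\Lambda^{T-r}\to M$ is a bundle with fibre $A$. The set $\Lambda^{<T}$ deformation retracts onto $\Lambda^{T-r}$.*

*Proof.* (a) If $\lambda=0$, then $\exp_x$ is a local diffeomorphism on the open ball of radius $T$. Identify $tv$ with $(t-T)v$, for $|v|=1$ and $0<t<T$. The quotient is the closed ball of radius $T/2$ with antipodal boundary points identified, that is, $\mathbb{RP}^n$. The map $\exp_x$ descends to a local homeomorphism $\mathbb{RP}^n\to M$, which is a covering by compactness. This is impossible because $M$ is simply connected.

(b) For $|s|<\rho$, a unit vector $v$ at $x$ satisfies $\gamma_v(T+s)=y$ exactly when $sv=\exp_x^{-1}y$. So exactly one geodesic in $\Omega$ has length in $[T-r,T]$. It has length $T-\delta$ and is nondegenerate of index $\lambda$. Geodesics shorter than $T$ have index plus nullity $\le\lambda$. Geodesics longer than $T$ have index $\ge\lambda+n-1$. Now apply (M2).

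(c) By (1), we may apply (M3) with $b=T$ over $\{d>0\}$, and with $b=T-r$ over $\{d<r\}$. The latter set is connected and contains both $S$ and the diagonal. Finally, by (1), no closed geodesic has length in $[T-r,T)$. ∎

From now on, $M$ admits a Zoll metric. The next lemma contains the topology that we need. Its first assertion is a weak form of the Bott–Samelson theorem. Let $\mathrm{ev}:\Lambda\times S^1\to M$ be the map $(\gamma,t)\mapsto\gamma(t)$.

**Lemma 2.** *There is an integer $1\le i\le n-1$ such that $M$ is $i$-connected and $\pi_{i+1}(M)\cong\mathbb Z$. The spaces $\Omega_{xx}$ and $\Lambda$ are $(i-1)$-connected, and inclusion induces $H_i(\Omega_{xx})\cong H_i(\Lambda)\cong\mathbb Z$. For every prime $p$, the sweep map*

$$H_i(\Lambda;\mathbb F_p)\to H_{i+1}(M;\mathbb F_p),\qquad h\mapsto \mathrm{ev}_*(h\times[S^1]),$$

*is an isomorphism.*

*Proof.* If $n=2$, then $M=S^2$ and we take $i=1$. If $n\ge3$, apply Lemma 1 to a Zoll metric with minimal period $T$. By (M4), $\pi:\Lambda^{T-r}\to M$ is a homotopy equivalence. So its fibre $A$ is contractible, and $B\simeq S^\lambda$. By Lemma 1(b), $H_q(\Omega)\cong H_q(S^\lambda)$ for $q\le\lambda$. The groups $\pi_q(\Omega)=\pi_{q+1}(M)$, $q\geq1$, are abelian, so the Hurewicz theorem gives the first assertion with $i=\lambda$. We have $i\le n-1$ because $H_{i+1}(M)\ne0$.

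The fibration $\pi:\Lambda\to M$ has a section, so $\pi_q(\Omega_{xx})\cong\pi_q(\Lambda)$ for $q\le i$. The Hurewicz theorem gives the second assertion.

Finally, take a generator $S^i\to\Omega_{xx}$ of $\pi_i$. The associated map $S^i\times S^1\to M$ is the collapse onto $S^{i+1}$, of degree $\pm1$, followed by a generator of $\pi_{i+1}(M)$. Thus the sweep map takes a generator to a generator. ∎

Since $M$ is a retract of $\Lambda$, it follows that $H^q(\Lambda,M)=0$ for $q<i$, and that $H^i(\Lambda,M)=H^i(\Lambda)\cong\mathbb Z$. So $i$ is the integer $i(M)$ of the introduction. Closing up paths by the minimizing geodesic from $y$ to $x$ is a homotopy equivalence $\Omega_{xy}\to\Omega_{yy}$. Hence $\alpha$ pulls back to a generator $a$ of $H^i(\Omega)$.

**Lemma 3.** *Suppose that $\phi_T=\mathrm{id}$. Then $a|_B\ne0$. If moreover $a|_A=0$, then:*

(a) *$\lambda=i$;*

(b) *$B$ has the cohomology of $S^i$, with generator $a|_B$;*

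(c) *$H_*(\Lambda^{<T},M)=0$.*

*Proof.* Since $\lambda+n-1\ge n>i$, Lemma 1(b) gives $H^i(\Omega,B)=0$. Hence $a|_B\ne0$. Now assume that $a|_A=0$.

(a) The nonzero class $a|_B$ comes from $H^i(B,A)$. But $H^*(B,A)$ is a single copy of $\mathbb Z$, in degree $\lambda$. So $\lambda=i$.

(b) Since $B$ has the homotopy type of a complex of dimension $\le i$, it suffices to show that $H_q(B)\to H_q(\Omega)$ is bijective for $q\le i$. For $n\ge3$, this follows from Lemma 1(b).

For $n=2$, we have $\lambda=i=1$. By Lemma 1(b), $B$ is homotopy equivalent to a connected graph, and $H_1(B)\to H_1(\Omega)\cong\mathbb Z$ is onto. It remains to show that $\chi(B)=0$. By (M3) and Sard's theorem, we may compute $\chi(B)$ after moving $y$ to a nearby regular value of $\exp_x$. The geodesics in $B$ are then nondegenerate, and they come in complementary pairs

$$\gamma_v|_{[0,t]},\qquad \gamma_{-v}|_{[0,T-t]}.$$

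By periodicity, $s$ is a conjugate time for $v$ exactly when $T-s$ is one for $-v$. So the two indices in each pair add up to $\lambda=1$, and $\chi(B)=0$.

(c) By (b), the map $H^i(B,A)\to H^i(B)$ is a surjection $\mathbb Z\to\mathbb Z$, hence an isomorphism. The exact sequence of $(B,A)$ shows that $A$ is acyclic. The bundle $\pi:\Lambda^{T-r}\to M$ thus has acyclic fibres, so it induces an isomorphism in homology. The same is then true of its section $M\subset\Lambda^{T-r}\simeq\Lambda^{<T}$. ∎

## 4. Excluding short closed geodesics

**Proposition 4.** *Suppose that $\phi_T=\mathrm{id}$, $\lambda=i$ and $H_*(\Lambda^{<T},M)=0$. Then every unit-speed geodesic has minimal period $T$.*

*Proof.* Otherwise some geodesic has period $T/p$ for a prime $p$. In this proof, chains are singular chains and coefficients are $\mathbb F_p$. Let $G=\mathbb Z/p$ act on $\Lambda$ through the rotation $(R\gamma)(t)=\gamma(t+1/p)$. Put $Y=\Lambda^{<T}$.

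*Step 1: every invariant $i$-cycle $z$ in $\Lambda$ is null-homologous.*

Represent $[S^1]$ by $I_0+\dots+I_{p-1}$, where $I_s$ is the arc $[s/p,(s+1)/p]$. By naturality of the cross product of chains,

$$\mathrm{ev}_\#(z\times I_s)=\mathrm{ev}_\#(R^s_\#z\times I_0)=\mathrm{ev}_\#(z\times I_0).$$

So the sweep of $z$ is $p\cdot\mathrm{ev}_\#(z\times I_0)=0$. By Lemma 2, $[z]=0$.

*Step 2: the complex of invariant chains of $(Y,M)$ is acyclic.*

Use a polygon model with $N$ a large multiple of $p$. There $G$ acts by permuting the vertices, which is an isometry of the product metric. By (M1) and the gradient flow, $Y$ deformation retracts equivariantly onto the model of $\Lambda^{T-r}$, a compact manifold with boundary. Smith's theorem therefore gives $H_*(Y^G,M)=0$.

Thus $C=C_*(Y,M)$ and $F=C_*(Y^G,M)$ are both acyclic. The group $G$ freely permutes the singular simplices not contained in $Y^G$. So $C/F$ is an acyclic complex of free $\mathbb F_p[G]$-modules in nonnegative degrees. Such a complex has a $G$-linear contraction. Hence its invariant part $(C/F)^G=C^G/F$ is acyclic, and so is $C^G$.

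*Step 3: some invariant relative cycle represents a nonzero class in $H_i(\Lambda,Y)$.*

The critical points of $E$ in $\Lambda$ with $L=T$ form a connected manifold $K\cong SM$. At $\gamma\in K$, the kernel of the Hessian consists of the periodic Jacobi fields. These are spanned by $\dot\gamma$ and the normal Jacobi fields. The kernel thus has dimension $2n-1=\dim K$, so $K$ is nondegenerate in the sense of Bott.

Every periodic field along $\gamma$ is the sum of a periodic Jacobi field and a field vanishing at $t=0$. So the index of $K$ equals the fixed-endpoint index $\lambda=i$. A longer closed geodesic has index at least its fixed-endpoint index, which is at least $\lambda+n-1>i$.

By (M2) and Morse–Bott theory [Bo], $H_i(\Lambda,Y)$ is therefore a quotient of

$$H_i(\Lambda^{T+r},Y)\cong H_i(\mathcal N,\partial\mathcal N),$$

where $\mathcal N\to K$ is the negative disc bundle, of rank $i$. Since $K$ is connected, any one fibre generates this group, whether or not the bundle is orientable. On the other hand, $H_i(\Lambda,Y)\cong H_i(\Lambda,M)\cong\mathbb F_p$. So every negative disc represents a nonzero class.

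By the choice of $p$, some $\gamma\in K$ is fixed by $G$. In the polygon model, $G$ acts linearly on the negative eigenspace of the Hessian at $\gamma$, and the exponential map at $\gamma$ is equivariant. As negative disc, take the exponential image of a small invariant convex polytope around $0$ in this eigenspace. Subdivide the polytope barycentrically, and order the vertices of each simplex by the dimensions of the corresponding faces. The resulting fundamental chain $z_0$ is invariant: $G$ preserves orientation if $p$ is odd, and signs do not matter if $p=2$.

*Conclusion.* The boundary $\partial z_0$ is an invariant cycle in $Y$. By Step 2, there is an invariant chain $w$ in $Y$ such that $z_1=z_0-w$ has its boundary in $M$. All chains in $M$ are invariant, and $\pi$ is the identity on $M$. So

$$z=z_1-\pi_\#z_1$$

is an invariant cycle in $\Lambda$. Its image in $H_i(\Lambda,Y)$ is $[z_0]\ne0$. This contradicts Step 1. ∎

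## 5. Proof of the theorem

### From $\Upsilon$ to $W$

Deleting the first side of a polygon identifies $\Upsilon$ with the polygon model of $W^{<\rho\sqrt{k-1}}$, with $N=k-1$ and $\sigma=L$.

The map $j$ extends to $W$. Given a path from $x$ to $y$, traverse the minimizing geodesic from $y$ to $x$ in time $\delta/(\delta+L)$, and the given path in the remaining time. Then $L\circ j=\delta+L$. Put $a=j^*\alpha\in H^i(W)$. On each fibre this is the generator used in Lemma 3. The class $\omega$ extends to $W$ as the pullback under $e$ of a generator of $H^{2n-1}(S)$.

For $\mu=a$ or $\mu=\omega\smile a$, define

$$c(\mu)=\delta+\inf\{b:\ \mu|_{W^b}\ne0\},\qquad\inf\varnothing=\infty.$$

By (M4), every cohomology class of $W^{<2\rho-\delta}$ is pulled back from $S$, and so extends to $W$. Hence, for every larger sublevel set, cohomology relative to $W^{<2\rho-\delta}$ injects into absolute cohomology. Together with (M1), this gives two facts about the relative class on $\Upsilon$ corresponding to $\mu$:

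- it is nonzero if $c(\mu)<\delta+\rho\sqrt{k-1}$;
- whenever it is nonzero, its min-max value $c_g$ equals $c(\mu)^2$.

It therefore suffices to work with $c$. Since $j(W^{<\ell_0-\delta})\subset\Lambda^{<\ell_0}\simeq M$ and $H^i(M)=0$, we have

$$2\rho\le\ell_0\le c(a)\le c(\omega\smile a).\tag{2}$$

**Lemma 5.** *If $\phi_T=\mathrm{id}$ with $T>0$, then $c(a)\le T$. If equality holds, then $g$ is Zoll with minimal period $T$, we have $c(\omega\smile a)=T$, and $\omega\smile a$ is nonzero modulo $2$.*

*Proof.* By (1), $L|_W$ has no critical value in $(T-\delta,T]$. So $c(\mu)\le T$ whenever $\mu|_{W^T}\ne0$. This applies to $a$, by Lemma 3.

Suppose that $c(a)=T$. Since $r>\delta$, the class $a$ vanishes on $W^{T-r}$, and hence on $A$. By Lemma 3 and Proposition 4, $g$ is Zoll with minimal period $T$.

By Lemmas 1(c) and 3(b), the Leray–Hirsch theorem applies to $W^T\to S$. It shows that $1,a$ is a basis of $H^*(W^T)$ over $H^*(S)$, with coefficients in $\mathbb Z$ or $\mathbb F_2$. So $\omega\smile a$ is nonzero on $W^T$, even modulo $2$. Thus $c(\omega\smile a)\le T$, and (2) gives equality. ∎

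**Lemma 6.** *If $c(a)=c(\omega\smile a)=\ell<\infty$, then $\phi_\ell=\mathrm{id}$ or $\phi_{\ell-2\delta}=\mathrm{id}$.*

*Proof.* Put $b=\ell-\delta$, and fix $v\in SM=S$. We claim that the fibre $e^{-1}(v)$ contains a critical point of $L|_W$ at level $b$.

If not, $U=W\setminus e^{-1}(v)$ is a neighbourhood of the critical set at that level. For small $\varepsilon>0$, the gradient flow then deforms $W^{b+\varepsilon}$ into $W^{<b-\varepsilon}\cup U$. The class $a$ vanishes on the first of these open sets. The class $\omega$ vanishes on the second, since $H^{2n-1}(S\setminus\{v\})=0$. So $\omega\smile a$ vanishes on their union, and hence on $W^{b+\varepsilon}$. This contradicts $c(\omega\smile a)=\ell$, and proves the claim.

Such a critical point is a geodesic of length $b$ from $\gamma_v(\delta)$ to $\gamma_v(0)$. Let $u$ and $\phi_bu$ be its initial and final unit velocities. By the first variation formula, $(-u,\phi_bu)$ is normal to the hypersurface $S\subset M\times M$. The normal line is spanned by the gradient of $d$, which is $(\phi_\delta v,-v)$. Therefore

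$$(u,\phi_bu)=\pm(\phi_\delta v,v).$$

The plus sign gives $\phi_{b+\delta}v=v$, and the minus sign gives $\phi_{b-\delta}v=v$.

Thus $SM$ is the union of the closed sets $\mathrm{Fix}(\phi_\ell)$ and $\mathrm{Fix}(\phi_{\ell-2\delta})$. They are disjoint, since a common point would have period $2\delta<2\rho$. As $SM$ is connected, one of them is all of $SM$. ∎

### Proof of part 2

Suppose that $g$ is Zoll with minimal period $\ell$. By (2) and Lemma 5, $\ell=\ell_0\le c(a)\le\ell$. The equality case of Lemma 5 then gives $c(\omega\smile a)=\ell$.

Conversely, suppose that $c(a)=c(\omega\smile a)=\ell$. By (2), $\ell-2\delta>0$. If $\phi_{\ell-2\delta}=\mathrm{id}$, then Lemma 5 gives $c(a)\le\ell-2\delta$, which is false. So $\phi_\ell=\mathrm{id}$ by Lemma 6. By the equality case of Lemma 5, $g$ is Zoll with minimal period $\ell$. ∎

### Proof of part 1

The map $(e,j):W\to SM\times_M\Lambda$ is a map of fibrations over $SM$. On each fibre it is the homotopy equivalence $\Omega_{xy}\to\Omega_{yy}$, so it induces an isomorphism in cohomology. Under this isomorphism, $\omega\smile a$ corresponds to the product of the pullbacks of the generators of $H^{2n-1}(SM)$ and $H^i(\Lambda)$.

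Regard $SM$ as the bundle of tangent rays. Then the space $SM\times_M\Lambda$, and this product modulo $2$, depend on neither $g$ nor $\delta$. A Zoll metric satisfies the equality case of Lemma 5, as we just saw, so the product is nonzero modulo $2$.

Consequently, for every $g$ and $\delta$, the class $\omega\smile a$ is nonzero on some mod $2$ cycle in $W$. This cycle has compact support, so it lies in some $W^b$. Hence $c(\omega\smile a)<\infty$, and $\omega\smile j^*\alpha\ne0$ as soon as $\delta+\rho\sqrt{k-1}>c(\omega\smile a)$. ∎

## 6. The companion statement for odd spheres

For completeness we also prove [MS, Theorem 1.1]. The argument is that of [MS], with a purely topological computation of the cup product.

Let $M$ be homeomorphic to $S^n$, with $n\ge3$ odd. For $m\geq 1$, let $\alpha_m$ and $\beta_m$ generate $H^*(\Lambda,M)$ in degrees $(2m-1)(n-1)$ and $(2m-1)(n-1)+n$. The statement is that *if the min-max values of $E$ for $\alpha_m$ and $\beta_m$ agree, then every point of $M$ lies on a closed geodesic with that energy.*

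The ring $H^*(\Omega S^n)$ is a divided power algebra on a class $\xi$ of degree $n-1$. In the Serre spectral sequence of $\pi:\Lambda\to M$, the only possible differential is $d_n$. It vanishes on $\xi$ because $\pi$ has a section. It therefore vanishes on all powers of $\xi$, and hence identically, since there is no torsion. By Leray–Hirsch, $\beta_m=\pm\alpha_m\smile\pi^*\nu$, where $\nu$ generates $H^n(M)$.

Since $M$ is a retract of every sublevel set, we may use absolute cohomology. The common min-max value is positive by (M4). For each $q\in M$, the class $\pi^*\nu$ vanishes on $U=\Lambda\setminus\pi^{-1}(q)$. The deformation argument in Lemma 6 now gives a critical point in $\pi^{-1}(q)$ at the common level. ∎
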